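# A Short Proof of Guaranteed Blind Sparse Spikes Deconvolution via a Partition of Unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A train of $K$ spikes is convolved with an unknown point spread function from a known random $L$-dimensional subspace, and $4M+1$ Fourier samples of the result are observed. Chi proved that the convex program AtomicLift recovers both factors, up to scaling, when the spikes are $1/M$ apart and $M$ is at least of order $K^2L^2$ up to logarithms. This paper gives a short proof under the same assumptions. We construct a partition of unity by trigonometric polynomials, which reduces the deterministic part of the problem to a single spike. The random part is then one application of the matrix Bernstein inequality. No random dual certificate is built, and no earlier super-resolution result is used. The proof also saves a factor of $L$ and a logarithm, treats all signals simultaneously, and covers noisy data.

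## I. Introduction

In radar, microscopy and neural recording, one must often locate point sources that have been blurred by a band-limited point spread function (PSF). If the PSF is known and the sources are separated, convex optimization locates them exactly [1]. If it is unknown, the observations are bilinear in the unknowns. Chi [2] confined the PSF to a known subspace, linearized the problem by lifting as in [3], and minimized an atomic norm. The main theorem of [2] states that this algorithm, AtomicLift, succeeds with probability at least $1-\delta$ once

$$M\ge C\mu K^2L^2\log^2(M/\delta), \tag{1}$$

where $\mu$ is the coherence of the subspace.

### A. Our Contributions

We prove this theorem with its original separation $1/M$, for arbitrary amplitudes and an arbitrary PSF in the subspace. The argument consists of two inequalities for the error $W$ of AtomicLift and the lifted measurement operator $\mathcal X$:

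$$\|W\|_{\mathcal A}^2\le C_0K\|W\|_F^2,\qquad \|\mathcal X(W)\|_2^2\ge\|W\|_F^2-\gamma\|W\|_{\mathcal A}^2 .$$

The first is deterministic. The second does not involve the spikes, and holds with $\gamma$ of order $\sqrt{\mu L\log(M/\delta)/M}$. Since $\mathcal X(W)=0$, together they force $W=0$ when $\gamma C_0K<1$.

The main new step is the proof of the first inequality. We construct nonnegative trigonometric polynomials of degree at most $1.98M$ that sum to one, each equal to one at its own spike. Polynomials designed for single spikes can then be glued together by convex combination.

### B. Comparisons with Related Work

The proof in [2] follows the dual certificate method of [1], [4]. It inverts a random $2KL\times2KL$ interpolation system, controls the resulting polynomial and three derivatives using Talagrand's inequality, and examines the regions near and far from the spikes separately. It also imports the numerical estimates behind the deterministic certificate of [1]. None of these ingredients is needed here.

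Yang, Tang and Wakin [5] keep that method but replace Talagrand's inequality by the matrix Bernstein inequality. They need only $KL$ samples up to logarithms, but assume that each spike has an independent random PSF in the subspace, so their result does not contain that of [2]. Chen, Gao, Mao and Wei [6] avoid this assumption by analyzing a different convex program. Poon, Keriven and Peyré [7] obtain bounds linear in the sparsity for randomly sketched scalar measures, using a golfing certificate.

Several of our ideas come from elsewhere.

- Descent directions of atomic norms are studied in [8]. Pairing a norm comparison with an entrywise bound on a Gram matrix is standard in the analysis of the Lasso [9].
- Absorbing a Taylor remainder into the quadratic decay of a peaked polynomial is a device from the stability analyses [10], [11].
- The rule for updating Gram matrices in Lemma 2 comes from quantum query complexity [12]. Moving a Gram matrix along a straight line by repeating one small update is an idea of Belovs and Yolcu [13], [14].

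We are not aware of an earlier use of the last two techniques in super-resolution.

### C. Paper Organization

Section II sets up the problem and states the guarantees. Section III proves the main theorem from four short lemmas, which are verified in Appendices A–D. Section IV concludes. Appendix E proves a further bound, linear in $K$, on which the main theorem does not depend.

We write $j=\sqrt{-1}$, $(\cdot)^H$ for the conjugate transpose, and $\langle Y,X\rangle=\operatorname{Tr}(X^HY)$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. A trigonometric polynomial of degree at most $d$ is a function $P(\tau)=\sum_{|n|\le d}p_ne^{j2\pi n\tau}$ with scalar, vector or matrix coefficients. We denote by $\|P\|_\infty$ the maximum over $\tau$ of its Euclidean or spectral norm.

## II. AtomicLift for Blind Sparse Spikes Deconvolution

### A. Problem Formulation

Let $N=4M+1$ and $c(\tau)=N^{-1/2}(e^{-j2\pi n\tau})_{|n|\le 2M}$. The Fourier samples of the spike signal are $x=\sum_{k=1}^Ka_kc(\tau_k)$, with $a_k\in\mathbb C$ and $\tau_k\in[0,1)$. Let $\Delta$ be the smallest wrap-around distance between two of the $\tau_k$.

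The Fourier samples of the PSF are $g_n=b_n^Th$, where the vectors $b_n\in\mathbb C^L$ are known and $h\in\mathbb C^L$ is not. We observe $y_n=g_nx_n$ for $|n|\le2M$.

### B. AtomicLift

Define $\mathcal X:\mathbb C^{N\times L}\to\mathbb C^N$ by $\mathcal X(Z)_n=e_n^TZb_n$, where $e_n$ is a standard basis vector. Then $y=\mathcal X(Z^\star)$ for $Z^\star=xh^T$. Absorbing phases, we can write

$$Z^\star=\sum_{k=1}^K\alpha_k\,c(\tau_k)u_k^H,\qquad \alpha_k\ge0,\quad\|u_k\|_2=1. \tag{2}$$

The matrices $c(\tau)u^H$ with $\|u\|_2=1$ are called atoms. The atomic norm $\|Z\|_{\mathcal A}$ is the infimum of the total weight over all representations of $Z$ as a nonnegative combination of atoms. AtomicLift is the program

$$\min_Z\|Z\|_{\mathcal A}\quad\text{s.t.}\quad\mathcal X(Z)=y. \tag{3}$$

### C. Performance Guarantee of AtomicLift

As in [2], the $b_n$ are independent copies of a random vector $b$ with two properties.

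- *Isotropy:* $\mathbb E\,bb^H=I_L$.
- *Incoherence:* almost surely, every entry of $b$ has squared modulus at most $\mu$.

In particular, $\mu\ge1$ and $\|b\|_2^2\le\mu L$.

**Theorem 1.** *There is a numerical constant $C$ with the following property. Let $M\ge64$, $0<\delta<1$ and*

$$M\ge C\mu K^2L\log(M/\delta). \tag{4}$$

*Then, with probability at least $1-\delta$, every $Z^\star$ of the form (2) with $\Delta\ge1/M$ is the unique solution of (3) for $y=\mathcal X(Z^\star)$.*

Since (1) implies (4), this contains [2, Theorem 1].

### D. AtomicLift for noisy data

When $\|y-\mathcal X(Z^\star)\|_2\le\epsilon$, one solves instead

$$\min_Z\|Z\|_{\mathcal A}\quad\text{s.t.}\quad\|y-\mathcal X(Z)\|_2\le\epsilon. \tag{5}$$

Chi studies this program separately in [15]. Our proof treats (3) and (5) together. On the event of Theorem 1, every solution $\hat Z$ of (5) satisfies

$$\|\hat Z-Z^\star\|_F\le2\sqrt2\,\epsilon. \tag{6}$$

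A standard chaining argument can replace the random half of the proof. This gives the $KL$ scaling, up to logarithms, that was observed numerically and left open in [2].

**Theorem 2.** *Theorem 1 and (6) remain true when (4) is replaced by $M\ge C\mu KL\,(\log^4M+\log(1/\delta))$.*

## III. Proof of Main Theorem

We begin with a sufficient condition for recovery.

**Proposition 1.** *Suppose that for some $s>0$ and all $W\in\mathbb C^{N\times L}$,*

$$\|Z^\star+W\|_{\mathcal A}\le\|Z^\star\|_{\mathcal A}\quad\Longrightarrow\quad\|W\|_{\mathcal A}^2\le s\|W\|_F^2, \tag{7a}$$

$$\|W\|_{\mathcal A}^2\le s\|W\|_F^2\quad\Longrightarrow\quad\|W\|_F^2\le2\|\mathcal X(W)\|_2^2. \tag{7b}$$

*Then (6) holds. In particular, for $\epsilon=0$, $Z^\star$ is the unique solution of (3).*

*Proof.* As $Z^\star$ is feasible, $W=\hat Z-Z^\star$ satisfies the premise of (7a), and $\|\mathcal X(W)\|_2\le2\epsilon$. ∎

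We will verify both conditions with $s=C_0K$, for a numerical constant $C_0$. Beyond elementary linear algebra and calculus, we use three standard facts.

**(F1)** $\sum_{i=1}^{M-1}\sin^{-2}(\pi i/M)=(M^2-1)/3$.

**(F2)** *Bernstein's polynomial inequality.* A trigonometric polynomial of degree at most $2M$ satisfies $\|P'\|_\infty\le4\pi M\|P\|_\infty$. The vector and matrix cases follow from the scalar case by applying linear functionals.

**(F3)** *Matrix Bernstein inequality* [16, Theorem 1.6]. Let $S_n$ be independent, centered $L\times L$ random matrices with $\|S_n\|\le\beta$ almost surely. If $\sum_n\mathbb ES_nS_n^H$ and $\sum_n\mathbb ES_n^HS_n$ have norm at most $\sigma^2$, then for $t>0$,

$$\mathbb P\Big\{\Big\|\sum_nS_n\Big\|\ge t\Big\}\le2L\exp\Big(-\frac{t^2/2}{\sigma^2+\beta t/3}\Big).$$

### A. Construction of the partition of unity

Assume $M\ge64$ and $\Delta\ge1/M$. We construct trigonometric polynomials $\phi_1,\dots,\phi_K$ with

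$$\phi_k\ge0,\qquad\sum_k\phi_k=1,\qquad\phi_k(\tau_l)=\mathbf 1_{\{k=l\}},\qquad\deg\phi_k\le1.98M. \tag{8}$$

Put $z_k=e^{j2\pi\tau_k}$. Call a $K\times K$ matrix $G$ *realizable in degree $d$* if there is a vector-valued polynomial $V(z)=\sum_{i=0}^dv_iz^i$, of any finite dimension, such that

$$\|V(z)\|_2=1\ \text{ for }|z|=1,\qquad G_{kl}=V(z_k)^HV(z_l).$$

Our aim is to realize the identity matrix. The first lemma, proved in Appendix A, uses the Fejér kernel to get close to it.

**Lemma 1.** *There is a Hermitian matrix $E$, with zero diagonal and $\sum_l|E_{kl}|\le1/2$ for every $k$, such that $I+E$ is realizable in degree at most $1.633M$.*

The second, proved in Appendix B, describes what one further degree allows.

**Lemma 2.** *If $G\succ0$ is realizable in degree $d$ and $0\preceq A\preceq G$, then the matrix with entries $G_{kl}-(1-\bar z_kz_l)A_{kl}$ is realizable in degree $d+1$.*

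We remove $E$ in $m=\lceil M/3\rceil$ equal steps. Define a Hermitian matrix $A$ by

$$A_{kk}=\frac14,\qquad A_{kl}=\frac{E_{kl}}{m(1-\bar z_kz_l)}\quad(k\ne l).$$

For $k\ne l$, separation gives $|1-\bar z_kz_l|\ge2\sin(\pi/M)\ge6/M$, and so $|A_{kl}|\le|E_{kl}|/2$. By Gershgorin's theorem,

$$0\preceq A\preceq\tfrac12I\preceq I+tE\qquad(0\le t\le1).$$

Lemma 2 therefore takes $I+tE$ to $I+(t-1/m)E$. Starting from Lemma 1, after $m$ steps we obtain a polynomial $V$ that realizes $I$, with degree at most

$$1.633M+(M+2)/3\le1.98M.$$

Set $\phi_k(\tau)=|V(z_k)^HV(e^{j2\pi\tau})|^2$. The vectors $V(z_k)$ are orthonormal, so $\phi_k(\tau_l)=\mathbf 1_{\{k=l\}}$, and $\sum_k\phi_k\le1$ by Bessel's inequality. The remainder $1-\sum_k\phi_k$ is nonnegative and vanishes at every spike. Adding it to $\phi_1$ gives (8).

### B. Certifying (7a)

About $M/50$ degrees are still unused. The next lemma, proved in Appendix C, spends them on a single spike. Fix $\eta=10^{-8}$ and $r=\lceil M/50\rceil\ge2$.

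**Lemma 3.** *Let $P$ be a $\mathbb C^L$-valued trigonometric polynomial of degree at most $2M$ with $\|P\|_\infty\le\eta$. For every point $\tau_0$ and unit vector $u$, there is a trigonometric polynomial $R$ of degree at most $r$ with*

$$(P+R)(\tau_0)=u,\qquad\|P+R\|_\infty\le1,\qquad\int_0^1\|R(\tau)\|_2^2\,d\tau\le\frac4r.$$

To apply it, associate with each $Y\in\mathbb C^{N\times L}$ the polynomial $Q_Y(\tau)=Y^Hc(\tau)$. Every $\mathbb C^L$-valued trigonometric polynomial of degree at most $2M$ arises in this way, and

$$\langle c(\tau)u^H,Y\rangle=u^HQ_Y(\tau),\qquad\|Y\|_F^2=N\int_0^1\|Q_Y(\tau)\|_2^2\,d\tau. \tag{9}$$

By the first identity, the dual atomic norm of $Y$ is $\|Q_Y\|_\infty$.

Now let $\|Z^\star+W\|_{\mathcal A}\le\|Z^\star\|_{\mathcal A}$. By duality, choose $Y_1$ such that $P=Q_{Y_1}$ satisfies

$$\|P\|_\infty\le\eta,\qquad \operatorname{Re}\langle W,Y_1\rangle=\eta\|W\|_{\mathcal A}.$$

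Let $R_k$ be given by Lemma 3 for $P$, $\tau_k$ and $u_k$. The polynomial $\sum_k\phi_kR_k$ has degree at most $1.98M+r<2M+1$, so it equals $Q_{Y_2}$ for some $Y_2$. By (9), convexity and $\phi_k\le1$,

$$\|Y_2\|_F^2\le N\sum_k\int_0^1\phi_k\|R_k\|_2^2\,d\tau\le\frac{4NK}{r}\le1000K.$$

For $Y=Y_1+Y_2$ we have

$$Q_Y=\sum_k\phi_k\,(P+R_k).$$

At each point this is a convex combination of vectors in the unit ball. Thus $\|Q_Y\|_\infty\le1$, and $Q_Y(\tau_k)=u_k$ for every $k$. Consequently,

$$\operatorname{Re}\langle Z^\star+W,Y\rangle\le\|Z^\star+W\|_{\mathcal A}\le\|Z^\star\|_{\mathcal A}\le\sum_k\alpha_k=\langle Z^\star,Y\rangle.$$

Hence $\operatorname{Re}\langle W,Y\rangle\le0$, which gives

$$\eta\|W\|_{\mathcal A}\le-\operatorname{Re}\langle W,Y_2\rangle\le\sqrt{1000K}\,\|W\|_F.$$

This is (7a) with $s=C_0K$ and $C_0=1000/\eta^2$.

### C. Certifying (7b)

Randomness enters only through

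$$\Gamma(\tau)=\frac1N\sum_{|n|\le2M}e^{-j2\pi n\tau}(b_nb_n^H-I_L),\qquad\gamma=\|\Gamma\|_\infty.$$

For two atoms $A_1=c(\tau)u^H$ and $A_2=c(\tau')v^H$, direct substitution gives

$$\langle\mathcal X(A_1),\mathcal X(A_2)\rangle-\langle A_1,A_2\rangle=u^H\Gamma(\tau-\tau')v,$$

which has modulus at most $\gamma$. Expanding $W$ in atoms and taking the infimum over expansions, we obtain

$$\big|\|\mathcal X(W)\|_2^2-\|W\|_F^2\big|\le\gamma\|W\|_{\mathcal A}^2.$$

So (7b) holds whenever $\gamma\le1/(2s)$. The last lemma, proved in Appendix D, bounds $\gamma$.

**Lemma 4.** *For $0<t\le1$, we have $\mathbb P\{\gamma>t\}\le8NL\exp\big(-Nt^2/(10\mu L)\big)$.*

Take $t=1/(2C_0K)$, and take $C=30C_0^2$ in (4). Then $L\le M$, so $8NL\le40M^2\le M^3$. Also $Nt^2/(10\mu L)\ge3\log(M/\delta)$. Hence (7b) fails with probability at most $\delta^3\le\delta$.

Condition (7b) does not involve $Z^\star$, and (7a) holds for every $Z^\star$ of the form (2) with $\Delta\ge1/M$. Proposition 1 now gives Theorem 1 and (6). ∎

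## IV. Conclusions

The guarantee for AtomicLift follows from a deterministic comparison of two norms and one concentration bound. Separation is used only to construct the partition of unity (8). We have not optimized the numerical constants, which are large. Since (7a) does not involve the measurements, it applies equally to any other linear operator that satisfies (7b). Like [2], we make no use of the rank-one structure of $xh^T$, so the method does not address recovery from order $K+L$ samples.

## Appendix A. Proof of Lemma 1

Let $p=\lceil\sqrt{2/3}\,M\rceil$ and $v(z)=p^{-1/2}(1,z,\dots,z^{p-1})^T$. The polynomial $V=v\otimes v$ has unit norm on the circle and degree $2p-2<1.633M$. Write its Gram matrix as $I+E$. Then $E$ is Hermitian with zero diagonal, and summing a geometric series gives

$$|E_{kl}|=|v(z_k)^Hv(z_l)|^2\le\frac1{p^2\sin^2\pi(\tau_l-\tau_k)}\qquad(k\ne l).$$

Fix $k$. Represent the differences $\tau_l-\tau_k$, $l\ne k$, in $(-1/2,1/2]$, and round each toward zero to a multiple of $1/M$. This can only increase the bound above. Because $\Delta\ge1/M$, the rounded values are nonzero and distinct modulo one. By (F1),

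$$\sum_l|E_{kl}|\le\frac{M^2-1}{3p^2}\le\frac12.\qquad∎$$

## Appendix B. Proof of Lemma 2

Let $V$ realize $G$, and let $U$ be the matrix with columns $V(z_k)$, so that $U^HU=G$. Put $S=UG^{-1}AG^{-1}U^H$. Then $U^HSU=A$. Moreover $0\preceq S\preceq UG^{-1}U^H\preceq I$, because $UG^{-1}U^H$ is an orthogonal projection. The polynomial

$$\tilde V(z)=\begin{bmatrix}(I-S)^{1/2}V(z)\\ z\,S^{1/2}V(z)\end{bmatrix}$$

has degree at most $d+1$ and unit norm on the circle. Its Gram matrix has entries $G_{kl}-A_{kl}+\bar z_kz_lA_{kl}$. ∎

## Appendix C. Proof of Lemma 3

By translation and periodicity, we may take $\tau_0=0$ and $|\tau|\le1/2$. Let

$$D(\tau)=\frac{\sin\pi r\tau}{r\sin\pi\tau}=\frac1r\sum_{i=0}^{r-1}\cos\big(\pi(r-1-2i)\tau\big).$$

The Fejér kernel $D^2$ is even and has degree $r-1$, integral $1/r$ and maximum $D^2(0)=1$.

For $|\tau|\le1/r$, the inequality $\cos\pi t\le1-2t^2$ on $[-1,1]$ gives

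$$0\le D(\tau)\le1-\tfrac23(r^2-1)\tau^2\le1-\tfrac12r^2\tau^2.$$

For $|\tau|>1/r$, we have $|D(\tau)|\le1/(2r|\tau|)\le1/2$. In both cases,

$$1-D^2(\tau)\ge\tfrac12\min\{1,r^2\tau^2\}. \tag{10}$$

Define

$$T(\tau)=P(0)+P'(0)\frac{\sin2\pi\tau}{2\pi},\qquad R=D^2\,(u-T).$$

Then $R$ has degree at most $r$, and $(P+R)(0)=u$. By (F2), $\|T(\tau)\|_2\le\eta(1+4M|\sin\pi\tau|)$, so

$$|D(\tau)|\,\|T(\tau)\|_2\le\eta(1+4M/r)\le201\eta.$$

It follows that $\|R(\tau)\|_2\le2|D(\tau)|$, which gives the integral bound.

The polynomial $J=P-D^2T$ has degree at most $2M$ and satisfies $\|J\|_\infty\le202\eta$ and $J(0)=J'(0)=0$. Taylor's theorem and two applications of (F2) give

$$\|J(\tau)\|_2\le202\eta\min\{1,8\pi^2M^2\tau^2\}\le\tfrac12\min\{1,r^2\tau^2\}.$$

The last step uses $M\le50r$ and $202\cdot8\pi^2\cdot50^2\,\eta<1/2$. Since $P+R=D^2u+J$, inequality (10) yields $\|P+R\|_\infty\le1$. ∎

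## Appendix D. Proof of Lemma 4

Let $\Upsilon$ consist of $4N$ equally spaced points on the circle. Every $\tau$ is within $1/(8N)$ of $\Upsilon$, and $4\pi M/(8N)<1/2$. By (F2), every trigonometric polynomial $P$ of degree at most $2M$ therefore satisfies

$$\|P\|_\infty\le2\max_{\tau\in\Upsilon}\|P(\tau)\|. \tag{11}$$

The summands of $\Gamma(\tau)$ are independent and centered, and

$$\|bb^H-I_L\|\le\mu L,\qquad\mathbb E(bb^H-I_L)^2=\mathbb E\big[\|b\|_2^2\,bb^H\big]-I_L\preceq\mu L\,I_L.$$

Thus (F3) applies with $\beta=\sigma^2=\mu L/N$. For $0<t\le1$ it gives

$$\mathbb P\{\|\Gamma(\tau)\|\ge t/2\}\le2L\exp\Big(-\frac{Nt^2}{10\mu L}\Big).$$

A union bound over $\Upsilon$, combined with (11), completes the proof. ∎

## Appendix E. Proof of Theorem 2

Only (7b) needs a new proof, for which we follow Rudelson and Vershynin [17]. The symbol $\lesssim$ hides numerical constants. We use Dudley's inequality in the following form, obtained by integrating the tail bound in [18, Theorem 8.1.6].

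Let $(X_v)$ be a continuous centered process on a compact metric space $(\mathcal V,d)$ with covering numbers $\mathcal N(t)$. If $\mathbb P\{|X_v-X_{v'}|>t\,d(v,v')\}\le2e^{-t^2/2}$ for all $v,v'$ and $t>0$, then for $p\ge1$,

$$\Big\|\sup_{v,v'}|X_v-X_{v'}|\Big\|_{L^p}\lesssim\int_0^\infty\sqrt{\log\mathcal N(t)}\,dt+\sqrt p\,\operatorname{diam}\mathcal V. \tag{12}$$

With $s=C_0K$, put

$$\mathcal S=\{W:\|W\|_F=1,\ \|W\|_{\mathcal A}^2\le s\},\qquad\xi=\sup_{W\in\mathcal S}\big|\|\mathcal X(W)\|_2^2-1\big|,$$

and let $\mathcal V=\mathcal X(\mathcal S)\cup\{0\}$. It suffices to show that $\mathbb P\{\xi>1/2\}\le\delta$. The hypothesis ensures $L\le N$.

*Covering numbers.* Let $\mathcal D$ consist of the $16NL$ matrices $\omega\,c(\tau)e_\ell^T$ with $\omega\in\{\pm1,\pm j\}$, $\tau\in\Upsilon$ and $1\le\ell\le L$. By (9) and (11), every $Y$ satisfies

$$\|Q_Y\|_\infty\le\sqrt{8L}\,\max_{A\in\mathcal D}\operatorname{Re}\langle A,Y\rangle.$$

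By duality, $\mathcal S\subset\sqrt{8Ls}\,\operatorname{conv}\mathcal D$. Hence $\mathcal V$ lies in the convex hull of $16NL$ vectors whose entries have modulus at most $\rho=\sqrt{8\mu Ls/N}$.

Let $0<t\le\rho$. Given a point of this hull, sample $q$ of the vectors independently according to its convex weights. By Hoeffding's inequality and a union bound over coordinates, their average is within $t/2$ of the point in $\ell_\infty$ with positive probability, for a fixed $q\lesssim(\rho/t)^2\log N$. There are at most $(16NL)^q$ such averages. This argument, due to Maurey, and the usual volume bound show that the $\ell_\infty$ covering numbers of $\mathcal V$ obey

$$\log\mathcal N(t)\lesssim(\rho/t)^2\log^2N,\qquad\log\mathcal N(t)\le2N\log(3\rho/t).$$

Use the second bound for $t\le\rho/\sqrt N$, the first for $\rho/\sqrt N<t\le\rho$, and $\mathcal N(t)=1$ for $t>\rho$. This gives $\int_0^\infty\sqrt{\log\mathcal N(t)}\,dt\lesssim\rho\log^2N$.

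*Moments.* By isotropy, $\mathbb E\|\mathcal X(W)\|_2^2=1$ for $W\in\mathcal S$. Symmetrization with independent random signs $\varepsilon_n$ gives

$$\|\xi\|_{L^p}\le2\Big\|\sup_{v\in\mathcal V}\Big|\sum_n\varepsilon_n|v_n|^2\Big|\Big\|_{L^p}.$$

For $v,v'\in\mathcal V$,

$$\sum_n(|v_n|^2-|v_n'|^2)^2\le4(1+\xi)\max_n|v_n-v_n'|^2.$$

By Hoeffding's inequality, (12) therefore applies conditionally on the $b_n$, with $d$ equal to $2\sqrt{1+\xi}$ times the $\ell_\infty$ distance. For a numerical constant $C'$ we obtain

$$\|\xi\|_{L^p}\le\theta\,\big\|\sqrt{1+\xi}\big\|_{L^p}\le\theta\,(1+\|\xi\|_{L^p}),\qquad\theta=C'\rho\,(\log^2N+\sqrt p).$$

Take $p=1+\log(1/\delta)$. For large enough $C$, the hypothesis of Theorem 2 gives $\theta\le1/7$. Since $\xi$ is bounded, we conclude that $\|\xi\|_{L^p}\le1/6$. Markov's inequality then gives $\mathbb P\{\xi>1/2\}\le3^{-p}\le\delta$. ∎
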